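\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\BMO}{BMO}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
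\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\title[Functions of operators without Kato smoothness]{Functions of perturbed self-adjoint operators without Kato smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Pushnitski bounded the Schatten norm $\norm{f(H_1)-f(H_0)}_p$ by the $B^{1/p}_{p,p}$ norm of $f$, assuming that $H_1-H_0$ is a product of two operators which are Kato smooth in a Schatten class sense. We remove both the factorisation and the smoothness, for all $0<p<\infty$. For $p\leq1$ we characterise the pairs $H_0,H_1$ for which the bound holds. For $p>1$ we determine how fast the overlap of the spectral projections of $H_0$ and $H_1$ has to decay in order to guarantee it. The critical rate is $(\log t)^{1/p-1}$ for $1<p\leq2$ and $t^{-1/p}(\log t)^{1/p-1/2}$ for $p>2$, whereas Kato smoothness imposes the rate $t^{-1/2}$.
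\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Setting of the problem}
Let $H_0$, $H_1$ be self-adjoint operators in a separable Hilbert space $\calH$, with spectral measures $E_0$, $E_1$ and resolvents $R_0(z)$, $R_1(z)$. For $0<p<\infty$ put $B_p=B^{1/p}_{p,p}(\bbR)\cap\BMO(\bbR)$. The subject of this paper is the inequality
\begin{equation}
\norm{D(f)}_p\leq C\norm{f}_{B_p},\qquad D(f)=f(H_1)-f(H_0),\quad f\in B_p,
\label{a1}
\end{equation}
where $\norm{\cdot}_p$ is the (quasi-)norm of the Schatten class $\Sch_p$. We write $\Cp\in[0,\infty]$ for the best constant in \eqref{a1} for the given pair.

Bounds on $D(f)$ in terms of $\norm{H_1-H_0}_p$ alone \cite{Peller1,PS,MS} require $f$ to be at least Lipschitz. The class $B_p$ contains functions with cusps and, if $p>1$, unbounded functions. The main theorem of Frank and Pushnitski \cite[Theorem~1.2]{FP1} says that $\Cp\leq C(p)A_0A_1$ if, for some $0<q,r\leq\infty$ with $\frac1p=\frac1q+\frac1r$,
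\begin{equation}
H_1-H_0=G_1^*G_0,\quad
\norm{G_0\varphi(H_0)}_q\leq A_0\norm{\varphi}_{L^2},\quad
\norm{G_1\varphi(H_1)}_r\leq A_1\norm{\varphi}_{L^2}
\label{a2}
\end{equation}
for all $\varphi\in L^2(\bbR)$. The two inequalities are Schatten class versions of Kato smoothness \cite{Kato}. For Schr\"odinger operators, see \cite{FP0} for $p=1$ and \cite{FP2} for general $p$. An example in \cite{FP1} shows that the class $B_p$ cannot be enlarged. What can be improved is the hypothesis \eqref{a2}. We know of no earlier weakening of it.

\subsection{An estimate without factorisation}
For bounded intervals $I,I'$, the operator
$$
V(I,I')=H_1E_1(I)E_0(I')-E_1(I)E_0(I')H_0
$$
is bounded. It is the compression $E_1(I)(H_1-H_0)E_0(I')$ of the perturbation.

\begin{theorem}\label{thm.a1}
Let $0<p<\infty$, and suppose that for all bounded intervals $I$, $I'$
\begin{equation}
\norm{V(I,I')}_p\leq M\abs{I}^{1/2}\abs{I'}^{1/2}.
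\label{a3}
\end{equation}
Then $\Cp\leq C(p)M$.
\end{theorem}

Under \eqref{a2} we have $V(I,I')=(G_1E_1(I))^*G_0E_0(I')$, so \eqref{a3} holds with $M=A_0A_1$ by H\"older's inequality. Thus Theorem~\ref{thm.a1} contains the theorem of \cite{FP1}. It is in turn a special case of the next two theorems, which assume no smoothness of any kind.

\subsection{A criterion for $p\leq1$}
Set
$$
\rho_p=\sup_{\Im z\neq0}\abs{\Im z}\,\norm{R_1(z)-R_0(z)}_p.
$$

\begin{theorem}\label{thm.a2}
For every $0<p<\infty$ one has $\rho_p\leq C(p)\Cp$. If $0<p\leq1$, then also $\Cp\leq C(p)\rho_p$. So for $p\leq1$ the estimate \eqref{a1} holds if and only if $\rho_p<\infty$.
\end{theorem}

For $p>1$ this criterion fails already for $\calH=\bbC$, $H_0=0$, $H_1=1$, because $\norm{f}_{B_p}$ does not control $f(1)-f(0)$.

\subsection{Optimal conditions for $p>1$}
Let $tI$ be the interval $I$ dilated about its centre by the factor $t$. For $t\geq2$ define the non-increasing function
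$$
\omega_p(t)=\sup_I\max\bigl\{\norm{E_1(I)E_0(\bbR\setminus tI)}_p,\ \norm{E_1(\bbR\setminus tI)E_0(I)}_p\bigr\},
$$
where $I$ runs over all bounded intervals of positive length. Condition \eqref{a3}, and hence \eqref{a2}, implies $\omega_p(t)=O(t^{-1/2})$; see Lemma~\ref{lma.f1}. Our main result is that much less is needed.

\begin{theorem}\label{thm.a3}
\begin{enumerate}[\rm (i)]
\item If $1<p\leq2$, then
$$
\Cp\leq C(p)\Bigl(\sum_{n=1}^\infty n^{p-2}\,\omega_p(2^n)^p\Bigr)^{1/p}.
$$
\item If $2<p<\infty$ and $\beta>\frac12-\frac1p$, then
$$
\Cp\leq C(p,\beta)\sup_{t\geq2}\,t^{1/p}(\log t)^{\beta}\omega_p(t).
$$
\item Conversely, $\omega_p(t)\leq C(p)\,\Cp\,(\log t)^{1/p-1}$ for all $1<p<\infty$ and $t\geq2$.
\end{enumerate}
\end{theorem}

Thus, for $1<p\leq2$, the bound $\omega_p(t)=O((\log t)^{-\beta})$ is sufficient for \eqref{a1} if $\beta>1-\frac1p$, and it is necessary if $\beta=1-\frac1p$. All three parts are sharp. In particular, the jump from logarithmic to power decay at $p=2$ is a real phenomenon.

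\begin{theorem}\label{thm.a4}
\begin{enumerate}[\rm (i)]
\item Let $1<p\leq2$. Let $\omega>0$ be a non-increasing function on $[2,\infty)$ such that $t^{1/2}\omega(t)$ is non-decreasing and $\sum_nn^{p-2}\omega(2^n)^p=\infty$. Then there is a pair $H_0,H_1$ with $\omega_p\leq\omega$ and $\Cp=\infty$.
\item For $2<p<\infty$ the same conclusion holds with $\omega(t)=t^{-1/p}(\log t)^{1/p-1/2}$.
\item For $1<p<\infty$ there is a pair with $\Cp<\infty$ and $\omega_p(t)\geq c(\log t)^{1/p-1}$, $c>0$.
\end{enumerate}
\end{theorem}

Compare the pair in (iii) with its direct sum with a pair from (i), where $\omega(t)=(1+\log t)^{1/p-1}$, or from (ii). The two have comparable functions $\omega_p$, but only the first satisfies \eqref{a1}. So for $p>1$ no condition on the order of magnitude of $\omega_p$ can be both necessary and sufficient.

However, under a mild assumption on the operator norm version $\omega_\infty$, the resolvent test identifies the admissible exponents up to the endpoint.

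\begin{corollary}\label{cor.a5}
Suppose that $\omega_\infty(t)=O(t^{-\eps})$ for some $\eps>0$, and let $p_*=\inf\{q>0:\rho_q<\infty\}$. Then \eqref{a1} holds for $p_*<p<\infty$ and fails for $p<p_*$.
\end{corollary}

By Lemma~\ref{lma.f1}, ordinary Kato smoothness ($q=r=\infty$ in \eqref{a2}) gives the assumption with $\eps=1/2$. Singular spectrum is also allowed, whereas \eqref{a2} forces the singular parts of $H_0$ and $H_1$ to coincide.

\begin{example*}
Let $\mu$ be the Cantor measure on $[0,1]$ and let $H_0$ be multiplication by $x$ in $L^2(\mu)$. Put $H_1=UH_0U$, where $U=1-2P$ and $P$ projects onto the constants. Then $H_1-H_0$ has rank two, so $p_*=0$. Also $\omega_\infty(t)\leq2\sup_{\abs{I}\leq4/t}\mu(I)^{1/2}$, which decays as a power. Hence \eqref{a1} holds for all $p$, although both spectra are purely singular continuous.
\end{example*}

Two questions remain open here: a criterion for an individual pair when $p>1$, and the exact analogue of Theorem~\ref{thm.a3}(i) for $p>2$ beyond the power-logarithmic scale. We do not discuss the operator norm estimate of \cite{FP1}.

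\subsection{Key ideas of the proof}
In \cite{FP1}, $D(f)$ is written as a double operator integral and factorised through a Hankel operator. Without \eqref{a2} this route is not available, and we decompose $f$ instead.

For $p\leq1$ we expand $f$ into atoms. This is a classical device in the theory of Hankel operators \cite{Semmes,Peller2}, and wavelets play a similar role in \cite{MS}. Finite rank perturbations, for which $\rho_p$ is always finite, were studied in \cite{AP}.

For $p>1$ we combine the Haar expansion of $f$ with a Whitney decomposition of the complement of the diagonal, in the spirit of \cite{RS}. This leads to an operator-valued Hardy inequality on the dyadic tree. For $p\leq2$ we prove it by a second Whitney decomposition, performed on the \emph{values} of a potential. The use of level sets is modelled on Maz'ya's capacitary inequalities \cite{Mazya}. A scalar precursor of the case $p=2$, including its sharpness, is the one-box condition of El-Fallah, Kellay, Mashreghi and Ransford \cite{EKMR}.

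For $p>2$ we iterate the noncommutative Burkholder inequality of Junge and Xu \cite{JX} along sparser and sparser filtrations. For commutators with scalar kernels, it is known from the work of Janson and Wolff \cite{JW} that a size condition on the kernel suffices when $p>2$. Martingale methods for commutators are used in \cite{WZ}.

\subsection{The structure of the paper}
Section~\ref{sec.b} contains the proof of Theorem~\ref{thm.a2}. Section~\ref{sec.c} reduces the case $p>1$ to a dyadic problem, which is solved in Section~\ref{sec.d} for $p\leq2$ and in Section~\ref{sec.e} for $p>2$. Theorems~\ref{thm.a1} and \ref{thm.a3}(iii) and Corollary~\ref{cor.a5} are proved in Section~\ref{sec.f}, and Theorem~\ref{thm.a4} in Section~\ref{sec.g}.

\subsection{Notation}
The operator norm is $\norm{\cdot}=\norm{\cdot}_\infty$. For $p<1$, the triangle inequality in $\Sch_p$ means $\norm{X+Y}_p^p\leq\norm{X}_p^p+\norm{Y}_p^p$. We fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-\frac32,\frac32]$. The average of $f$ over an interval $I$ is $f_I$.

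Let $\psi\in C_0^\infty(\bbR)$ be supported in $[\frac12,2]$, with $\sum_{j\in\bbZ}\psi(2^{-j}\xi)=1$ for $\xi>0$. Let $f_j^\pm$ have the Fourier transform $\psi(\pm2^{-j}\xi)\widehat f(\xi)$. Then
$$
\norm{f}_{B_p}^p=\sum_{j\in\bbZ}2^j\bigl(\norm{f_j^+}_{L^p}^p+\norm{f_j^-}_{L^p}^p\bigr).
$$
Up to a constant, this is invariant under affine changes of variable. For $p>1$ and $f\in\BMO(\bbR)$ one has \cite{Triebel}
\begin{equation}
\norm{f}_{B_p}^p\asymp\iint\frac{\abs{f(x)-f(y)}^p}{\abs{x-y}^2}\,dx\,dy .
\label{a4}
\end{equation}
Since spectral measures may be singular, we must choose representatives. We take $f$ to be a Borel function which equals the limit of its averages over the dyadic intervals shrinking to $x$, at every $x$ where this limit exists. Under \eqref{a3} any other Borel representative gives the same result; see Section~\ref{sec.f}.

In Sections~\ref{sec.b}--\ref{sec.f} we prove the results for quasicommutators $D(f)=f(H_1)J-Jf(H_0)$, where $J$ is any bounded operator. Accordingly, in the definitions of $V$, $\omega_p$ and $\rho_p$ we use $E_1(\cdot)JE_0(\cdot)$ and $R_1(z)J-JR_0(z)$. As in \cite{FP1}, the statement $D(f)\in\Sch_p$ means that the form
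$$
d_f[u,v]=(Ju,\overline f(H_1)v)-(Jf(H_0)u,v),\qquad u\in\Dom f(H_0),\ v\in\Dom f(H_1),
$$
is given by an operator of this class. The choice $J=\varphi_1(H_1)^*\varphi_0(H_0)$ yields versions that are local in energy, as in \cite[Section~7]{FP1}.

\section{The resolvent criterion}\label{sec.b}

\begin{lemma}\label{lma.b1}
Let $0<p<\infty$, let $\varphi$ be a Schwartz function and let $g(x)=\varphi((x-a)/b)$ with $a\in\bbR$, $b>0$. Then $\norm{D(g)}_p\leq C(p,\varphi)\rho_p$.
\end{lemma}

\begin{proof}
Replacing $H_j$ by $(H_j-a)/b$ does not change $\rho_p$, so we may take $g=\varphi$. The Cayley transforms $U_j=1-2iR_j(-i)$ satisfy $\norm{U_1J-JU_0}_p\leq2\rho_p$. For $n\in\bbZ$, the operator $U_1^nJ-JU_0^n$ is a sum of $\abs{n}$ terms, each obtained from $U_1J-JU_0$ by multiplying on both sides by unitaries. Finally, $\varphi(x)=\sum_n\varphi_n\bigl(\frac{x-i}{x+i}\bigr)^n$ with rapidly decreasing $\varphi_n$, because the Cayley transform turns $\varphi$ into a smooth function on the circle. The triangle inequality completes the proof.
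\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a2}]
The Fourier transform of $(x\pm i)^{-1}$ is a multiple of $e^{-\abs{\xi}}$ on one half-line and vanishes on the other. Hence these functions belong to every $B_p$, and the functions $\Im z/(x-z)$ form a bounded set in $B_p$. Testing \eqref{a1} on them gives $\rho_p\leq C\Cp$.

Now let $p\leq1$ and $f\in B_p$. Take a Schwartz function $\varphi$ such that $\int\varphi(x)e^{-ix\xi}dx$ equals $1$ for $\abs{\xi}\leq1$ and vanishes for $\abs{\xi}\geq2$. If $g\in L^p$ has Fourier transform supported in $[-\sigma,\sigma]$, then the sampling formula and the Plancherel--P\'olya inequality \cite[Chapter~1]{Triebel} give
$$
g(x)=\sum_{k\in\bbZ}g(k/\sigma)\varphi(\sigma x-k),\qquad
\sum_{k\in\bbZ}\abs{g(k/\sigma)}^p\leq C\sigma\norm{g}_{L^p}^p .
$$
Apply this to $g=f_j^\pm$ with $\sigma=2^{j+1}$. We obtain
$$
\sum_j(f_j^++f_j^-)=\sum_i\lambda_i\varphi\bigl((x-a_i)/b_i\bigr),\qquad \sum_i\abs{\lambda_i}^p\leq C\norm{f}_{B_p}^p .
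$$
The series converges uniformly, as $p\leq1$. Its sum differs from $f$ by a polynomial in $\BMO$, that is, by a constant. By Lemma~\ref{lma.b1}, $\norm{D(f)}_p^p\leq C\rho_p^p\sum_i\abs{\lambda_i}^p$.
\end{proof}

\section{A dyadic decomposition of $D(f)$}\label{sec.c}

\subsection{Whitney pairs}
Let $\calD_m$ be the set of the intervals $2^{-m}[l,l+1)$, $l\in\bbZ$, and let $\calD=\bigcup_{m\in\bbZ}\calD_m$. For $Q\in\calD$, denote by $Q^{(n)}$ the dyadic interval of length $2^n\abs{Q}$ containing $Q$. Since $2^{n+1}Q\subset3Q^{(n)}$, we have
\begin{equation}
\norm{E_1(Q)JE_0(\bbR\setminus3Q^{(n)})}_p\leq\omega_p(2^{n+1}),\qquad n\geq0.
\label{c1}
\end{equation}

We write $I\sim I'$ if $I,I'\in\calD$ have equal length and $I'\subset3I^{(1)}\setminus3I$. This relation is symmetric, each $I$ has three partners, and the distance between partners is $\abs{I}$ or $2\abs{I}$. The rectangles $I\times I'$ with $I\sim I'$ partition the set $\{x\neq y\}$. For the rectangle containing $(x,y)$, the interval $I$ is the largest dyadic interval with $x\in I$ and $y\notin3I$. We denote it by $I(x,y)$.

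Put $K_{II'}=E_1(I)JE_0(I')$. For finitely supported families $a=(a_{II'})$ and $c=(c_Q)$, define
\begin{gather*}
Ta=\sum_{I\sim I'}a_{II'}K_{II'},\\
T_1c=\sum_{Q}c_QE_1(Q)JE_0(\bbR\setminus3Q^{(1)}),\qquad
T_0c=\sum_{Q}c_QE_1(\bbR\setminus3Q^{(1)})JE_0(Q).
\end{gather*}

\subsection{The reduction}

\begin{proposition}\label{prp.c1}
Let $1<p<\infty$. If $T$, $T_0$, $T_1$ are bounded from $\ell^p$ to $\Sch_p$ with norms at most $M$, then $\Cp\leq C(p)M$.
\end{proposition}

\begin{proof}
For $f\in B_p$ set $a_{II'}=f_I-f_{I'}$ and $c_Q=f_Q-f_{Q^{(1)}}=\frac12(f_Q-f_{Q^*})$, where $Q^*$ is the other half of $Q^{(1)}$. The rectangles $I\times I'$ are pairwise disjoint, and so are the rectangles $Q\times Q^*$. Hence Jensen's inequality and \eqref{a4} give $\norm{a}_{\ell^p}+\norm{c}_{\ell^p}\leq C\norm{f}_{B_p}$. Therefore
$$
X=T_1c+Ta-T_0c\quad\text{satisfies}\quad\norm{X}_p\leq CM\norm{f}_{B_p}.
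$$
It remains to show that the form $\delta[u,v]=d_f[u,v]-(Xu,v)$ vanishes.

\emph{Step 1: away from the diagonal.}
Fix $I\sim I'$ and write $K=K_{II'}$. For finitely supported $b$,
$$
E_1(I)(T_1b)E_0(I')=\Bigl(\sum_{Q\subsetneq I}b_Q\1_Q\Bigr)(H_1)K .
$$
Apply this to finite truncations of $(\abs{c_Q})$. By monotone convergence, the function $h=\sum_{Q\subsetneq I}\abs{c_Q}\1_Q$ is square integrable with respect to the measure $(E_1(\cdot)Ku,Ku)$, for every $u\in\calH$. At each $x\in I$ with $h(x)<\infty$ the dyadic averages of $f$ converge, so $\sum_{Q\subsetneq I}c_Q\1_Q(x)=f(x)-f_I$. Dominated convergence now gives
$$
E_1(I)(T_1c)E_0(I')=(f-f_I)(H_1)K .
$$
In the same way, the adjoint of $E_1(I)(T_0c)E_0(I')$ is $\overline{(f-f_{I'})}(H_0)K^*$. Also $E_1(I)(Ta)E_0(I')=(f_I-f_{I'})K$. Adding up, we find that $\delta[E_0(I')u,E_1(I)v]=0$ for all $u,v$ in the domain of $\delta$.

\emph{Step 2: near the diagonal.}
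Put $\Pi_mY=\sum_{I\in\calD_m}E_1(I)YE_0(3I)$, so that $\norm{\Pi_mY}\leq3\norm{Y}$, and let $J_m=\Pi_mJ$. It suffices to consider $u,v$ with bounded spectral supports. The complement of $\bigcup_{I\in\calD_m}I\times3I$ is a union of Whitney rectangles, and only finitely many of them meet a given bounded set. So Step~1 gives
$$
\delta[u,v]=(J_mu,\overline f(H_1)v)-(J_mf(H_0)u,v)-((\Pi_mX)u,v).
$$
The operator $X$ is a norm limit of finite sums, each of which is annihilated by $\Pi_m$ for large $m$. Hence $\norm{\Pi_mX}\to0$ as $m\to\infty$. Along a subsequence, $J_m$ converges weakly to some $J_\infty$. Since $(x-z)^{-1}$ is a Lipschitz function of $x$, we have $\norm{R_1(z)J_m-J_mR_0(z)}=O(2^{-m})$. Thus $J_\infty$ intertwines the resolvents, and therefore the spectral measures. It follows that $(J_\infty u,\overline f(H_1)v)=(J_\infty f(H_0)u,v)$, and so $\delta[u,v]=0$.
\end{proof}

Taking adjoints turns $T_0$ into the map $T_1$ for the triple $(H_1,H_0,J^*)$, and our hypotheses are invariant under this exchange. So only $T$ and $T_1$ have to be estimated.

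\section{The case $1<p\leq2$}\label{sec.d}

\subsection{Disjoint rectangles}
In this section $1<p\leq2$, $w_n=\omega_p(2^n)^p$, $w_\infty=0$ and $\Omega=\sum_{n\geq1}n^{p-2}w_n$. We may assume that $0<\Omega<\infty$. By monotonicity of $w_n$,
\begin{equation}
\sum_{j\geq0}2^{j(p-1)}w_{2^j}\leq2\Omega .
\label{d1}
\end{equation}

\begin{lemma}\label{lma.d1}
Let $S_i\times S_i'$ be finitely many pairwise disjoint Borel rectangles. Then
$$
\Norm{\sum_iE_1(S_i)Y_iE_0(S_i')}_p^p\leq\sum_i\norm{Y_i}_p^p .
$$
\end{lemma}

\begin{proof}
For $p=1$ this is the triangle inequality. For $p=2$ the summands are orthogonal in $\Sch_2$. The general case follows by complex interpolation of the spaces $\ell^p(\Sch_p)$.
\end{proof}

In particular, $\norm{Ta}_p^p\leq w_1\norm{a}_{\ell^p}^p$ by \eqref{c1}. Theorem~\ref{thm.a3}(i) therefore follows from Proposition~\ref{prp.c1} and the next statement.

\subsection{A Hardy inequality on the dyadic tree}

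\begin{proposition}\label{prp.d2}
For finitely supported $c$ one has $\norm{T_1c}_p^p\leq C(p)\,\Omega\sum_Q\abs{c_Q}^p$.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition by the values of a potential.}
Put $b_Q=\abs{c_Q}$ and
$$
\phi(Q)=\sum_{P\supseteq Q}c_P,\quad\Phi(Q)=\sum_{P\supseteq Q}b_P,\quad
\phi(x)=\sum_{P\ni x}c_P,\quad\Phi(x)=\sum_{P\ni x}b_P .
$$
If $F$ is a finite linear combination of indicators of Borel rectangles, define $F\circ J$ by linearity from $\1_{S\times S'}\circ J=E_1(S)JE_0(S')$. Then $T_1c=F\circ J$, where $F(x,x)=0$ and
$$
F(x,y)=\phi(x)-\phi(I(x,y)),\qquad\abs{F(x,y)}\leq\Phi(x)-\Phi(I(x,y)),\qquad x\neq y.
$$
For each Whitney pair $A\sim A'$ with $A$ to the left of $A'$, let
$$
\Sigma_{AA'}=\{(x,y):x\neq y,\ \Phi(I(x,y))\in A,\ \Phi(x)\in A'\}.
$$
These sets are disjoint and cover $\{F\neq0\}$. Only finitely many of them are non-empty, because $\Phi$ takes finitely many values. We will cut each of them into rectangles.

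\emph{Step 2: good intervals.}
For $k\in\bbZ$ and $Q\in\calD$ let
$$
n_k(Q)=\inf\{n\geq1:\Phi(Q)-\Phi(Q^{(n)})\geq2^{k-1}\},\qquad
\Gamma_k(Q)=\sum_{l\leq k}2^{l(p-1)}w_{n_l(Q)} .
$$
Call $Q$ \emph{$k$-good} if $\Gamma_k(Q)\leq\Lambda\Omega\,b_Q^{p-1}$, and \emph{$k$-bad} otherwise. The large constant $\Lambda=\Lambda(p)$ will be chosen below. Since $\Gamma_k(Q)$ is non-decreasing in $k$,
\begin{equation}
\sum_{k:\ Q\text{ is $k$-good}}2^{k(p-1)}w_{n_k(Q)}\leq\Lambda\Omega\,b_Q^{p-1}.
\label{d2}
\end{equation}
If $2^j\leq n_l(Q)<2^{j+1}$, then $w_{n_l(Q)}\leq w_{2^j}$ and $2^{l-1}\leq\Phi(Q)-\Phi(Q^{(2^{j+1})})$. Grouping the terms of $\Gamma_k$ in this way and summing geometric series, we get
\begin{equation}
\Gamma_k(Q)\leq C\sum_{j\geq0}w_{2^j}\min\bigl\{\Phi(Q)-\Phi(Q^{(2^{j+1})}),\,2^k\bigr\}^{p-1}.
\label{d3}
\end{equation}
By \eqref{d1} this gives $\Gamma_k(Q)\leq C\Omega2^{k(p-1)}$. So, for large $\Lambda$, every $k$-bad $Q$ has $b_Q\leq2^k$.

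\emph{Step 3: the bad intervals are negligible.}
Fix a non-empty $\Sigma_{AA'}$ and write $A=[\alpha-2^k,\alpha)$. Then $\alpha>0$ and $A'\subset[\alpha+2^k,\alpha+3\cdot2^k)$. Put
$$
G_A=(\alpha+2^{k-1},\alpha+2^k],\qquad\Delta_Q=(\Phi(Q^{(1)}),\Phi(Q)] .
$$
Let $\theta_Q=\abs{\Delta_Q\cap G_A}$ if $Q$ is $k$-good, and $\theta_Q=0$ otherwise. We claim that
\begin{equation}
\sum_{Q\ni x}\theta_Q\geq2^{k-2}\qquad\text{whenever }\Phi(x)\in A'.
\label{d4}
\end{equation}
The intervals $\Delta_Q$ with $Q\ni x$ have lengths $b_Q$ and partition $(0,\Phi(x)]$, which contains $G_A$. Let $\mathcal B$ be the set of $k$-bad $Q\ni x$ for which $\Delta_Q$ meets $G_A$. As $\abs{G_A}=2^{k-1}$, it is enough to show that $\sum_{Q\in\mathcal B}b_Q\leq2^{k-2}$.

For $Q\in\mathcal B$ we have $b_Q\leq2^k$, and hence $\alpha\leq\Phi(Q)\leq\alpha+2^{k+1}$. Let $\Psi=\min\{\max\{\Phi,\alpha-2^k\},\alpha+2^{k+1}\}$. Then
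$$
\min\{\Phi(Q)-\Phi(Q^{(n)}),2^k\}\leq\Psi(Q)-\Psi(Q^{(n)}),\qquad Q\in\mathcal B,
$$
and, by telescoping,
$$
\sum_{Q\ni x}\bigl(\Psi(Q)-\Psi(Q^{(n)})\bigr)\leq3n2^k.
$$
Now use the definition of badness, \eqref{d3}, and Minkowski's inequality in $\ell^{1/(p-1)}$, which is available because $p\leq2$:
$$
\Bigl(\sum_{Q\in\mathcal B}b_Q\Bigr)^{p-1}
\leq\frac{\norm{\Gamma_k}_{\ell^{1/(p-1)}(\mathcal B)}}{\Lambda\Omega}
\leq\frac{C}{\Lambda\Omega}\sum_{j\geq0}w_{2^j}\bigl(3\cdot2^{j+1}2^k\bigr)^{p-1}
\leq\frac{C}{\Lambda}\,2^{k(p-1)} .
$$
This proves \eqref{d4} if $\Lambda$ is large enough.

\emph{Step 4: cutting $\Sigma_{AA'}$ into rectangles.}
For $0<s\leq2^{k-2}$ let
$$
\calQ_s=\Bigl\{Q\in\calD:\sum_{P\supsetneq Q}\theta_P<s\leq\sum_{P\supseteq Q}\theta_P\Bigr\}.
$$
This is a finite family of disjoint intervals, and by \eqref{d4} it covers $\{x:\Phi(x)\in A'\}$. A given $Q$ belongs to $\calQ_s$ for a set of $s$ of measure at most $\theta_Q$. So we can fix $s$ such that
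\begin{equation}
\sum_{Q\in\calQ_s}w_{n_k(Q)}\leq2^{2-k}\sum_Q\theta_Qw_{n_k(Q)} .
\label{d5}
\end{equation}

Let $Q\in\calQ_s$. Then $\theta_Q>0$, so $\Phi(Q)>\alpha+2^{k-1}$. If $(x,y)\in\Sigma_{AA'}$ and $x\in Q$, then $\Phi(I(x,y))<\alpha$, and therefore $I(x,y)\supseteq Q^{(n_k(Q))}$. In particular $y\notin3Q$. For $y\notin3Q$ the interval $I(x,y)$ is the same for all $x\in Q$; call it $I(Q,y)$. Thus $\Sigma_{AA'}\cap(Q\times\bbR)=S_Q\times S_Q'$, where
$$
S_Q=\{x\in Q:\Phi(x)\in A'\},\qquad
S_Q'=\{y\notin3Q:\Phi(I(Q,y))\in A\}\subset\bbR\setminus3Q^{(n_k(Q))} .
$$
On this rectangle,
$$
F(x,y)=\bigl(\phi(x)-\phi(Q)\bigr)+\bigl(\phi(Q)-\phi(I(Q,y))\bigr).
$$
The first term depends only on $x$, the second only on $y$, and both are at most $4\cdot2^k$ in modulus. By \eqref{c1},
\begin{equation}
\norm{(F\1_{S_Q\times S_Q'})\circ J}_p^p\leq(8\cdot2^k)^p\,w_{n_k(Q)} .
\label{d6}
\end{equation}

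\emph{Step 5: summation.}
The rectangles obtained from all pairs $A,A'$ are disjoint. For fixed $k$ the intervals $G_A$ are disjoint, and each $A$ has at most two partners to its right. Hence the sum of $\theta_Q$ over all pairs with $\abs{A}=2^k$ is at most $2b_Q$, and it is zero if $Q$ is $k$-bad. Lemma~\ref{lma.d1}, \eqref{d6}, \eqref{d5} and \eqref{d2} now give
$$
\norm{T_1c}_p^p\leq C\sum_Qb_Q\sum_{k:\ Q\text{ is $k$-good}}2^{k(p-1)}w_{n_k(Q)}
\leq C\Lambda\Omega\sum_Qb_Q^p .\qedhere
$$
\end{proof}

\section{The case $p>2$}\label{sec.e}

\subsection{Overview}
In this section $2<p<\infty$ and $r=p/2$. For $k\geq0$ define
$$
\eta_p(k)^p=\sup_{I\in\calD}\sum_{L^{(k)}=I}\Bigl(\norm{E_1(L)JE_0(\bbR\setminus3I)}_p^p+\norm{E_1(\bbR\setminus3I)JE_0(L)}_p^p\Bigr).
$$
By \eqref{c1} and its symmetric version, $\eta_p(k)^p\leq2^{k+1}\omega_p(2^{k+1})^p$. So Theorem~\ref{thm.a3}(ii) is a special case of the following result.

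\begin{theorem}\label{thm.e1}
Let $\eps>0$ and $\beta>\frac12-\frac1p$. If $\omega_p(t)\leq Mt^{-\eps}$ for $t\geq2$ and $\eta_p(k)\leq M(1+k)^{-\beta}$ for $k\geq0$, then $\Cp\leq C(p,\eps,\beta)M$.
\end{theorem}

We will use the fact that, for $q\geq2$ and disjoint sets $L$,
\begin{equation}
\sum_L\norm{E_j(L)Y}_q^q\leq\norm{Y}_q^q .
\label{e0}
\end{equation}
It holds because passing to the block diagonal part of $YY^*$ does not increase its $\Sch_{q/2}$ norm.

\subsection{Martingale inequalities}
We need the following case of the noncommutative Burkholder inequality; see also \cite{Ra}.

\begin{proposition}\cite{JX}\label{prp.e2}
Let $\mathcal N_0\subset\dots\subset\mathcal N_N$ be unital $*$-subalgebras of a finite-dimensional $C^*$-algebra with a faithful trace, and let $\mathcal F_i$ be the trace preserving conditional expectations onto them. If $d_i=d_i^*\in\mathcal N_i$ and $\mathcal F_{i-1}d_i=0$ for $1\leq i\leq N$, then
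$$
\Norm{\sum_id_i}_p\leq C(p)\Bigl(\sum_i\norm{d_i}_p^p\Bigr)^{1/p}+C(p)\Norm{\sum_i\mathcal F_{i-1}(d_i^2)}_{r}^{1/2}.
$$
\end{proposition}

For $\tau\in\{0,\frac13\}$, let $\calG_m$ be the partition of $\bbR$ into the intervals $2^{-m}\bigl([l,l+1)+(-1)^m\tau\bigr)$, $l\in\bbZ$. For either value of $\tau$, the partition $\calG_{m+1}$ refines $\calG_m$. On $\calH\oplus\calH$ put $E=E_1\oplus E_0$ and
$$
\calE_mY=\sum_{L\in\calG_m}E(L)YE(L),\qquad\text{so that}\quad\calE_m\calE_{m'}=\calE_{\max\{m,m'\}}.
$$

\begin{lemma}\label{lma.e3}
Let $m_0<m_1<\dots<m_N$. There is $C_0=C_0(p)$ with the following properties.
\begin{enumerate}[\rm (i)]
\item If $Y_i=Y_i^*\in\Sch_p$, $\calE_{m_{i-1}}Y_i=Y_i$ and $\calE_{m_i}Y_i=0$, then
$$
\Norm{\sum_iY_i}_p\leq C_0\Bigl(\sum_i\norm{Y_i}_p^p\Bigr)^{1/p}+C_0\Norm{\sum_i\calE_{m_i}(Y_i^2)}_r^{1/2}.
$$
\item If $Z_i\in\Sch_r$, $Z_i\geq0$ and $\calE_{m_{i-1}}Z_i=Z_i$, then
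$$
\Norm{\sum_iZ_i}_r\leq C_0\Bigl(\sum_i\norm{Z_i}_r^r\Bigr)^{1/r}+C_0\Norm{\sum_i\calE_{m_i}Z_i}_r .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Compress all operators by finite rank projections which commute with $E(L)$, $L\in\calG_{m_N}$, and increase to the identity. This reduces both claims to matrices. Then (i) is Proposition~\ref{prp.e2}, with the indices in reverse order.

For (ii), take independent random signs $\epsilon_i$ and put $d_i=\epsilon_iZ_i^{1/2}$. These are reverse martingale differences for the algebras of functions of $\epsilon_i,\dots,\epsilon_N$ with values in $\Ran\calE_{m_{i-1}}$. The conditional expectation of $d_i^2$ onto the next smaller algebra is $\calE_{m_i}Z_i$. Since $\sum Z_i$ is the average of $(\sum d_i)^2$ over the signs, we have $\norm{\sum Z_i}_r\leq\norm{\sum d_i}_p^2$, and Proposition~\ref{prp.e2} applies.
\end{proof}

\subsection{Sums of Whitney blocks}

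\begin{lemma}\label{lma.e4}
Let $\beta>\frac12-\frac1p$. Let $X_{II'}=E_1(I)X_{II'}E_0(I')$, $I\sim I'$, be a finite family of operators such that, for all $k\geq0$,
\begin{equation}
\sum_{L^{(k)}=I}\norm{E_1(L)X_{II'}}_p^p+\sum_{L^{(k)}=I'}\norm{X_{II'}E_0(L)}_p^p\leq\alpha_{II'}^p(1+k)^{-\beta p}.
\label{e1}
\end{equation}
Then $\norm{\sum X_{II'}}_p\leq C(p,\beta)\norm{\alpha}_{\ell^p}$.
\end{lemma}

\begin{proof}
If $I\in\calD_m$ and $I\sim I'$, then $I\cup I'$ lies in an interval of length $4\cdot2^{-m}$. The endpoints of the two partitions $\calG_{m-4}$, for $\tau=0$ and for $\tau=\frac13$, are at least $\frac{16}{3}2^{-m}$ apart. So $I\cup I'$ lies in a single cell of one of them (this is the usual one-third trick). After splitting the family into eight parts, we may assume that $\tau$ and the residue of $m$ modulo $4$ are the same for all pairs.

Let $X_m$ be the sum of the $X_{II'}$ with $I\in\calD_m$, and let $\alpha_m^p$ be the sum of the corresponding $\alpha_{II'}^p$. Put
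$$
Y_m=\begin{pmatrix}0&X_m\\X_m^*&0\end{pmatrix}.
$$
Then $\calE_{m-4}Y_m=Y_m$. Also $\calE_mY_m=0$, because no cell of $\calG_m$ meets both $I$ and $I'$. The operator $X_m$ is a sum of four direct sums of blocks, one for each relative position of $I$ and $I'$, so $\norm{Y_m}_p\leq C\alpha_m$. Each cell of $\calG_{m+k}$ is covered by two cells of $\calD_{m+k}$, and each $I$ has three partners. Hence \eqref{e1} gives
\begin{equation}
\norm{\calE_{m+k}(Y_m^2)}_r^r=\sum_{L\in\calG_{m+k}}\bigl(\norm{E_1(L)X_m}_p^p+\norm{X_mE_0(L)}_p^p\bigr)\leq C\alpha_m^p(1+k)^{-\beta p}.
\label{e2}
\end{equation}

For an integer $\Lambda\geq2$ and $j\geq0$, put
$$
N_j=\sum_{\sigma\bmod\Lambda^j}\ \Norm{\sum_{m\equiv\sigma\bmod\Lambda^j}\calE_{m+\Lambda^j-1}(Y_m^2)}_r .
$$
By Lemma~\ref{lma.e3}(i), it suffices to prove that $N_0\leq C\norm{\alpha}_{\ell^p}^2$.

Split each residue class in $N_j$ into classes modulo $\Lambda^{j+1}$. In each of these apply Lemma~\ref{lma.e3}(ii) to the operators $Z_m=\calE_{m+\Lambda^j-1}(Y_m^2)$ and the filtration $(\calE_{m-1})$. The index following $m-1$ in this filtration is $m+\Lambda^{j+1}-1$. By \eqref{e2}, $\norm{Z_m}_r\leq C\Lambda^{-2\beta j}\alpha_m^2$. Summing over the $\Lambda^{j+1}$ classes with H\"older's inequality, we obtain
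$$
N_j\leq C\Lambda^{(j+1)(1-2/p)-2\beta j}\norm{\alpha}_{\ell^p}^2+C_0N_{j+1}.
$$
Since $2\beta>1-2/p$, we can choose $\Lambda$ so that $C_0\Lambda^{1-2/p-2\beta}\leq\frac12$. Iteration gives
$$
N_0\leq C\Lambda\norm{\alpha}_{\ell^p}^2+C_0^jN_j\qquad\text{for every }j.
$$
Finally, $C_0^jN_j\leq C(C_0\Lambda^{-2\beta})^j\sum_m\alpha_m^2\to0$, because only finitely many $\alpha_m$ are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.e1}]
The blocks $a_{II'}K_{II'}$ satisfy \eqref{e1} with $\alpha_{II'}=2M\abs{a_{II'}}$. So $T$ has norm at most $CM$.

Next, $\bbR\setminus3Q^{(1)}$ is the disjoint union of the partners of the intervals $Q^{(n)}$, $n\geq1$. Hence, with strong convergence in $n$,
$$
T_1c=\sum_{n\geq1}\sum_{I\sim I'}X^{(n)}_{II'},\qquad X^{(n)}_{II'}=\sum_{Q^{(n)}=I}c_QE_1(Q)K_{II'} .
$$
Put $\gamma_{I,n}=(\sum_{Q^{(n)}=I}\abs{c_Q}^p)^{1/p}$. The map $(c_Q)\mapsto X^{(n)}_{II'}$ has norm at most $M$ from $\ell^\infty$ to $\Sch_p$. It has norm at most $M2^{-\eps n}$ from $\ell^2$ to $\Sch_p$, by \eqref{c1} and
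$$
\norm{X^{(n)}_{II'}}_p^2=\Norm{\sum_Q\abs{c_Q}^2K_{II'}^*E_1(Q)K_{II'}}_r\leq\sum_Q\abs{c_Q}^2\norm{E_1(Q)K_{II'}}_p^2 .
$$
By interpolation, $\norm{X^{(n)}_{II'}}_p\leq M2^{-2\eps n/p}\gamma_{I,n}$.

By \eqref{e0}, the left side of \eqref{e1} for $X^{(n)}_{II'}$ is therefore at most $2M^p\gamma_{I,n}^p2^{-2\eps n}$. It is also at most $2M^p\gamma_{I,n}^p(1+k)^{-\beta p}$, because $X^{(n)}_{II'}=g(H_1)K_{II'}$ with $\sup\abs{g}\leq\gamma_{I,n}$. Choose $\vartheta\in(0,1)$ such that $\beta'=(1-\vartheta)\beta>\frac12-\frac1p$. The weighted geometric mean of the two bounds gives \eqref{e1} with the exponent $\beta'$ and with $\alpha_{II'}=2M2^{-2\eps\vartheta n/p}\gamma_{I,n}$. By Lemma~\ref{lma.e4},
$$
\Norm{\sum_{I\sim I'}X^{(n)}_{II'}}_p\leq CM2^{-2\eps\vartheta n/p}\norm{c}_{\ell^p}.
$$
It remains to sum over $n$ and to apply Proposition~\ref{prp.c1}.
\end{proof}

\section{Consequences and the necessary condition}\label{sec.f}

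\subsection{The interval condition}

\begin{lemma}\label{lma.f1}
Assume \eqref{a3} with $0<p\leq\infty$. Then $\rho_p\leq C(p)M$. If $p\geq1$, then also $\omega_p(t)\leq CMt^{-1/2}$.
\end{lemma}

\begin{proof}
Given $z$, partition $\bbR$ into intervals $I_k$, $k\in\bbZ$, whose lengths and distances from $z$ are comparable to $2^{\abs{k}}\abs{\Im z}$. Then
$$
E_1(I_k)\bigl(R_1(z)J-JR_0(z)\bigr)E_0(I_l)=-R_1(z)V(I_k,I_l)R_0(z)
$$
has $\Sch_p$ norm at most $CM\abs{\Im z}^{-1}2^{-(\abs{k}+\abs{l})/2}$. Summation gives the first claim.

For the second claim we may assume that $I$ is centred at $0$ and $\abs{I}=2b$. Partition $\bbR\setminus tI$ into intervals $I'$ of length $2^ktb$ at distance $2^ktb$ from $0$, two for each $k\geq0$. The operators $Y=E_1(I)JE_0(I')$ and $S=H_0^{-1}E_0(I')$ satisfy $Y=H_1YS-V(I,I')S$. Since $\norm{H_1E_1(I)}\norm{S}\leq\frac12$, iteration gives
$$
Y=-\sum_{l\geq0}H_1^lV(I,I')S^{l+1},\qquad
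\norm{Y}_p\leq\frac{2\norm{V(I,I')}_p}{2^ktb}\leq CM(2^kt)^{-1/2}.
$$
Now sum over $k$. The other term in $\omega_p$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a1}]
Combine Lemma~\ref{lma.f1} with Theorem~\ref{thm.a2} if $p\leq1$, and with Theorem~\ref{thm.a3}(i) or (ii) if $p>1$.
\end{proof}

\begin{remark*}
By orthogonality, \eqref{a3} gives $\norm{V(S,I')}\leq M\abs{S}^{1/2}\abs{I'}^{1/2}$ for bounded open sets $S$, and similarly in the second argument. So for every Lebesgue null Borel set $N$, both $E_1(N)J$ and $JE_0(N)$ intertwine $H_0$ and $H_1$, and both are equal to $E_1(N)JE_0(N)$. Hence $d_f[u,v]=d_f[E_0(\bbR\setminus N)u,E_1(\bbR\setminus N)v]$. This shows that Theorem~\ref{thm.a1} holds for every Borel representative of $f$.
\end{remark*}

\begin{proof}[Proof of Corollary~\ref{cor.a5}]
The failure for $p<p_*$ follows from Theorem~\ref{thm.a2}. Let $p>p_*$ and choose $q<p$ with $\rho_q<\infty$. If $p\leq1$, then $\rho_p\leq\rho_q$ and Theorem~\ref{thm.a2} applies.

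Let $p>1$. A function $g$ that equals $1$ on $I$ and $0$ outside $tI$ satisfies
\begin{equation}
\begin{aligned}
E_1(I)D(g)E_0(\bbR\setminus tI)&=E_1(I)JE_0(\bbR\setminus tI),\\
E_1(\bbR\setminus tI)D(g)E_0(I)&=-E_1(\bbR\setminus tI)JE_0(I).
\end{aligned}
\label{f1}
\end{equation}
So Lemma~\ref{lma.b1} with $\varphi=\chi$ gives $\omega_q(2)<\infty$. Since $\norm{Y}_p^p\leq\norm{Y}_q^q\norm{Y}^{p-q}$, the function $\omega_p$ decays as a power. For $p\leq2$ we conclude by Theorem~\ref{thm.a3}(i). For $p>2$ we may assume $q\geq2$. Then \eqref{e0} gives $\eta_p(k)^p\leq2\omega_q(2)^q\omega_\infty(2^{k+1})^{p-q}$, and Theorem~\ref{thm.e1} applies.
\end{proof}

\subsection{Test functions}

\begin{lemma}\label{lma.f2}
Let $1<p<\infty$. Suppose that $g_1,\dots,g_N\in C_0^\infty(\bbR)$ satisfy
$$
\norm{g_l(\cdot+h)-g_l}_{L^p}\leq C_12^{-l/p}\min\{1,2^l\abs{h}\},\qquad h\in\bbR .
$$
Then $\norm{g_1+\dots+g_N}_{B_p}^p\leq C(p)C_1^pN$. This applies, with $C_1$ depending only on $p$ and $\chi$, to $g_l(x)=\chi(2^lx)$ and to $g_l(x)=2^{-l/p}\chi(x/2)e^{\pi i2^lx}$.
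\end{lemma}

\begin{proof}
Let $g=\sum g_l$ and $\zeta(s)=\min\{s^{-1/p},s^{1-1/p}\}$. The sum $\sum_{l\in\bbZ}\zeta(2^ls)$ is bounded in $s>0$. Therefore
$$
\abs{h}^{-1}\norm{g(\cdot+h)-g}_{L^p}^p\leq C_1^p\Bigl(\sum_{l=1}^N\zeta(2^l\abs{h})\Bigr)^p\leq CC_1^p\sum_{l=1}^N\zeta(2^l\abs{h}).
$$
Integrate with respect to $dh/\abs{h}$ and use \eqref{a4}. For the two examples, the hypothesis follows from $\norm{g_l(\cdot+h)-g_l}_{L^p}\leq\min\{2\norm{g_l}_{L^p},\abs{h}\norm{g_l'}_{L^p}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a3}{\rm(iii)}]
Let $2^n\leq t<2^{n+1}$. By affine invariance we may assume that $I$ is centred at $0$ and $\abs{I}=2^{1-n}$. The function $g=n^{-1}\sum_{l=1}^n\chi(2^lx)$ equals $1$ on $I$ and $0$ outside $tI$. By Lemma~\ref{lma.f2}, $\norm{g}_{B_p}\leq Cn^{1/p-1}$. Now use \eqref{f1}.
\end{proof}

\section{Sharpness}\label{sec.g}

\subsection{From commutators to pairs}
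In this section $1<p<\infty$, and all the pairs we construct have $J=1$. Let $\calM$ be multiplication by $x$ in $L^2(\bbR;\bbC^d)$, and let $E$ be its spectral measure. For a bounded operator $X$, write $\omega_p(X;t)$ for the function $\omega_p(t)$ of the triple $H_0=H_1=\calM$, $J=X$. Call $X$ \emph{elementary} if it is a finite sum of operators $(\cdot,u)v$, where $u$ and $v$ are bounded functions supported in $[0,2]$.

\begin{lemma}\label{lma.g1}
Let $\omega(t)\geq ct^{-1/2}$ with $c>0$. Suppose that there are elementary operators $X_\nu$ (with $d$ depending on $\nu$) and functions $f_\nu\in C_0^\infty(\bbR)$ such that
$$
\omega_p(X_\nu;t)\leq C\omega(t),\qquad
\norm{[f_\nu(\calM),X_\nu]}_p/\norm{f_\nu}_{B_p}\to\infty,
$$
with $C$ independent of $\nu$ and $t$. Then there is a pair $H_0,H_1$ with $\omega_p\leq\omega$ and $\Cp=\infty$.
\end{lemma}

\begin{proof}
Replace $X_\nu$ by a fixed multiple of $\left(\begin{smallmatrix}0&X_\nu\\X_\nu^*&0\end{smallmatrix}\right)$. We may then assume that $X_\nu=X_\nu^*$ and $C=1$. Passing to a subsequence, we may also assume that the ratio in the hypothesis is at least $4^\nu$, $\nu\geq1$.

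Fix $X=X_\nu$ and $f=f_\nu$, and let $P$ be the projection onto $\Ran X$. We have
$$
U:=e^{i\eps X}=1+i\eps X+\eps^2PY_\eps P,\qquad\norm{Y_\eps}\leq\norm{X}^2 .
$$
As $X$ is elementary, $\norm{E(I)P}_p\leq C_X\abs{I}^{1/2}$. If $E(I)P$ and $E(\bbR\setminus tI)P$ are both non-zero, then $I$ meets $[0,2]$ and $tI$ does not contain $[0,2]$, so $\abs{I}\leq8/t$. Hence
$$
\omega_p(U;t)\leq\eps\omega(t)+C_X\eps^2t^{-1/2},\qquad
\norm{[f(\calM),U]}_p=\eps\norm{[f(\calM),X]}_p+O(\eps^2).
$$
For the pair $(\calM,U^*\calM U)$ we have $\omega_p(t)=\omega_p(U;t)$ and $D(f)=U^*[f(\calM),U]$. Take the direct sum of $N$ copies of this pair, with $\eps=2^{-\nu-1}N^{-1/p}$. For large $N$ it satisfies
$$
\omega_p\leq2^{-\nu}\omega,\qquad\norm{D(f_\nu)}_p\geq2^{\nu-2}\norm{f_\nu}_{B_p}.
$$
The direct sum of these pairs over $\nu$ has the required properties.
\end{proof}

Below, $\Delta_l=[2^{-l},\frac32\,2^{-l}]$ and $e_l=\abs{\Delta_l}^{-1/2}\1_{\Delta_l}$ for $l\geq0$.

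\subsection{Exponents $1<p\leq2$}

\begin{proof}[Proof of Theorem~\ref{thm.a4}{\rm(i)}]
We may assume that $\omega(t)\to0$, since otherwise we can replace $\omega$ by a small multiple of $(1+\log t)^{1/p-1}$. Put $w_n=\omega(2^n)^p$ and $\delta_j=w_{2^{j+1}}-w_{2^{j+2}}\geq0$. By hypothesis, $\sum_j2^{j(p-1)}w_{2^j}=\infty$. Since $w_{2^{j+1}}=\sum_{i\geq j}\delta_i$, it follows that $\sum_j2^{j(p-1)}\delta_j=\infty$. Define
$$
X_\nu=\bigoplus_{j=0}^{\nu}\ \bigoplus_{i=0}^{2^{\nu-j}-1}\delta_j^{1/p}(\cdot,e_{i2^j})e_{(i+1)2^j},\qquad
f_\nu(x)=\sum_{l=1}^{2^\nu}\chi(2^lx),
$$
where each summand acts in its own copy of $L^2(\bbR)$. We have $f_\nu=m$ on $\Delta_m$ for $0\leq m\leq2^\nu$. Therefore
$$
\norm{[f_\nu(\calM),X_\nu]}_p^p=2^\nu\sum_{j=0}^\nu2^{j(p-1)}\delta_j,
$$
while $\norm{f_\nu}_{B_p}^p\leq C2^\nu$ by Lemma~\ref{lma.f2}. By Lemma~\ref{lma.g1}, it remains to estimate $\omega_p(X_\nu;t)$.

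Fix $I$ and consider the summand with $l=i2^j$ and $m=l+2^j$. Its contribution to the $p$-th power of either norm in the definition of $\omega_p$ is
$$
\delta_j\norm{\1_Ie}^p\norm{\1_{\bbR\setminus tI}e'}^p,\qquad\{e,e'\}=\{e_l,e_m\}.
$$
Suppose that this is non-zero. Then $I$ meets $\Delta_l\cup\Delta_m\subset[0,2^{1-l}]$, and $tI$ does not contain $[0,2^{1-l}]$. So $\abs{I}\leq2^{3-l}/t$, and $\norm{\1_Ie}^2\leq\min\{1,2^{4+2^j}/t\}$.

Let $l_0$ be the least index such that $I$ meets $\Delta_{l_0}$. Then $m\geq l_0$. If $l>l_0$, then $I$ spans the gap between $\Delta_{l_0+1}$ and $\Delta_{l_0}$, so $2^{-l_0-2}\leq\abs{I}\leq2^{2-l}$. In all cases $l_0-2^j\leq l\leq l_0+4$, which leaves at most six values of $i$ for each $j$. Thus
$$
\omega_p(X_\nu;t)^p\leq C\sum_{j\geq0}\delta_j\min\{1,2^{2^j}/t\}^{p/2}.
$$
Let $2^n\leq t<2^{n+1}$. The terms with $2^{j+1}\geq n$ add up to at most $w_n$. If $2^{j+1}<n$, the monotonicity of $t^{1/2}\omega(t)$ gives $\delta_j\leq w_{2^{j+1}}\leq2^{(n-2^{j+1})p/2}w_n$. So the $j$-th term is at most $2^{-2^jp/2}w_n$. Hence $\omega_p(X_\nu;t)^p\leq Cw_n\leq C'\omega(t)^p$.
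\end{proof}

\subsection{Exponents $p>2$}

\begin{proof}[Proof of Theorem~\ref{thm.a4}{\rm(ii)}]
Let $P_N$ be the projection in $L^2(\bbR)$ onto the functions that vanish outside $[0,1)$ and are constant on the cells of $\calD_N$. Put $\tau_mu=u(\cdot+2^{-m})$ and $\gamma_k=2^{-k/p}k^{-1/2}$. In $L^2(\bbR;\bbC^{N-1})$ define
$$
W_N(u_1,\dots,u_{N-1})=\Bigl(\sum_{m=1}^{N-1}\gamma_{N-m}P_N\tau_mu_m,\,0,\dots,0\Bigr).
$$
We apply Lemma~\ref{lma.g1} to
$$
X_\nu=\bigoplus_{N=2}^\nu W_N,\qquad f=f_\nu=\chi(x/2)\sum_{l=1}^\nu2^{-l/p}e^{\pi i2^lx}.
$$

\emph{Step 1: the bound on $\omega_p$.}
Fix $I$, and write $t=2^n$ and $2^N\abs{I}=2^s$ with real $n\geq1$ and $s$. The singular values of $E(I)P_N$ are $(2^N\abs{I\cap L})^{1/2}$, where $L\in\calD_N$, $L\subset[0,1)$. So $\norm{E(I)P_N}_p^p\leq\min\{2^s,2^{sp/2}\}$. The same bound holds for $P_N\tau_mE(I)$.

The kernel of $P_N\tau_m$ is supported in $\abs{x-y}\leq2^{1-m}$. So this operator contributes to $\omega_p$ only if $t\abs{I}\leq2^{3-m}$, that is, only if $N-m\geq n+s-3$. The sum of $\gamma_{N-m}$ over such $m$ is at most $C2^{-\kappa/p}\kappa^{-1/2}$, where $\kappa=\max\{1,n+s\}$. Summing over $N$, we see that the $p$-th power of either norm in the definition of $\omega_p(X_\nu;t)$ is at most
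$$
C\sum_s\min\{2^s,2^{sp/2}\}\,2^{-\kappa}\kappa^{-p/2},
$$
where $s$ runs over a translate of $\bbZ$. The terms with $s\geq0$ equal $2^{-n}(n+s)^{-p/2}$, and their sum is at most $C2^{-n}n^{1-p/2}$. For $s<0$ we use $2^{-\kappa}\leq2^{-n-s}$ and $n\leq\kappa(1+\abs{s})$. These terms add up to at most $C2^{-n}n^{-p/2}$. Thus
$$
\omega_p(X_\nu;t)\leq Ct^{-1/p}(\log t)^{1/p-1/2}.
$$

\emph{Step 2: the commutator.}
We have $P_N[f(\calM),P_N\tau_m]\tau_m^*P_N=P_N(f-\tau_mf)(\calM)P_N$. This is a diagonal matrix whose entries are the averages of $f-\tau_mf$ over the cells. Its squared Hilbert--Schmidt norm is $2^N\norm{P_N(f-\tau_mf)}_{L^2}^2$. On $[0,1)$,
$$
f-\tau_mf=\sum_{l=1}^\nu2^{-l/p}\bigl(1-e^{\pi i2^{l-m}}\bigr)e^{\pi i2^lx}.
$$
The cell averages of $e^{\pi i2^lx}$ vanish for $l>N$. For $1\leq l\leq N$ they form distinct characters of $\bbZ/2^N\bbZ$, multiplied by constants of modulus at least $2/\pi$. By orthogonality we may keep only the term $l=m$, which gives $\norm{P_N(f-\tau_mf)}_{L^2}\geq2^{-m/p}$. So $Z_N=P_N[f(\calM),W_N]$ satisfies
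$$
\norm{Z_N}_2^2\geq2^N\sum_{m=1}^{N-1}\gamma_{N-m}^22^{-2m/p}\geq2^{N(1-2/p)}\log N .
$$
Since $Z_N$ has rank at most $2^N$, H\"older's inequality yields $\norm{Z_N}_p\geq(\log N)^{1/2}$. Therefore
$$
\norm{[f_\nu(\calM),X_\nu]}_p^p\geq\sum_{N=2}^\nu(\log N)^{p/2},
$$
whereas $\norm{f_\nu}_{B_p}^p\leq C\nu$ by Lemma~\ref{lma.f2}.
\end{proof}

\subsection{The necessary condition is attained}

\begin{proof}[Proof of Theorem~\ref{thm.a4}{\rm(iii)}]
For $j\geq1$, let $U_j$ be the unitary operator in $L^2(\bbR)$ which rotates the plane spanned by $e_0$ and $e_{2^j}$ through the acute angle with sine $2^{-j(1-1/p)}$, and fixes the orthogonal complement. Put $H_0=\bigoplus_j\calM$ and $H_1=\bigoplus_jU_j^*\calM U_j$.

Given $t\geq2$, take the least $j$ with $2^{2^j}>2t$, and let $I=[-2^{1-2^j},2^{1-2^j}]$. Then $\Delta_{2^j}\subset I$ and $\Delta_0\cap tI=\varnothing$. Hence $\omega_p(t)\geq2^{-j(1-1/p)}\geq c(\log t)^{1/p-1}$.

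Now let $f\in B_p$. Subtracting a constant, we may assume that $f_{\Delta_0}=0$. Put $d_l=\abs{f_{\Delta_l}-f_{\Delta_{l-1}}}$. By Jensen's inequality and \eqref{a4}, both $\norm{f}_{\BMO}$ and $\norm{d}_{\ell^p}$ are at most $C\norm{f}_{B_p}$. The operator $U_j-1$ acts in the above plane, so the John--Nirenberg inequality gives
\begin{align*}
\norm{[f(\calM),U_j]}_p&\leq2\norm{U_j-1}\bigl(\norm{fe_0}+\norm{fe_{2^j}}\bigr)\\
&\leq C2^{-j(1-1/p)}\Bigl(\norm{f}_{\BMO}+\sum_{l=1}^{2^j}d_l\Bigr).
\end{align*}
Raise this to the power $p$ and sum over $j$. By the discrete Hardy inequality,
$$
\sum_{j\geq1}2^{j(1-p)}\Bigl(\sum_{l\leq2^j}d_l\Bigr)^p\leq C\sum_{n\geq1}\Bigl(\frac1n\sum_{l\leq n}d_l\Bigr)^p\leq C\norm{d}_{\ell^p}^p .
$$
Thus $\Cp<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.~B.~Aleksandrov, V.~V.~Peller, \emph{Functions of operators under perturbations of class $\Sch_p$}, J. Funct. Anal. \textbf{258} (2010), 3675--3724.

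\bibitem{EKMR} O.~El-Fallah, K.~Kellay, J.~Mashreghi, T.~Ransford, \emph{One-box conditions for Carleson measures for the Dirichlet space}, Proc. Amer. Math. Soc. \textbf{143} (2015), 679--684; arXiv:1902.05932.

\bibitem{FP0} R.~L.~Frank, A.~Pushnitski, \emph{Trace class conditions for functions of Schr\"odinger operators}, Comm. Math. Phys. \textbf{335} (2015), 477--496.

\bibitem{FP1} R.~L.~Frank, A.~Pushnitski, \emph{Kato smoothness and functions of perturbed self-adjoint operators}, Adv. Math. \textbf{351} (2019), 343--387; arXiv:1901.04731.

\bibitem{FP2} R.~L.~Frank, A.~Pushnitski, \emph{Schatten class conditions for functions of Schr\"odinger operators}, Ann. Henri Poincar\'e \textbf{20} (2019), 3543--3562; arXiv:1901.05789.

\bibitem{JW} S.~Janson, T.~H.~Wolff, \emph{Schatten classes and commutators of singular integral operators}, Ark. Mat. \textbf{20} (1982), 301--310.

\bibitem{JX} M.~Junge, Q.~Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. \textbf{31} (2003), 948--995.

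\bibitem{Kato} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{Mazya} V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, 2011.

\bibitem{MS} E.~McDonald, F.~Sukochev, \emph{Lipschitz estimates in quasi-Banach Schatten ideals}, Math. Ann. \textbf{383} (2022), 571--619.

\bibitem{Peller1} V.~V.~Peller, \emph{Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. \textbf{19} (1985), 111--123.

\bibitem{Peller2} V.~V.~Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{PS} D.~Potapov, F.~Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. \textbf{207} (2011), 375--389.

\bibitem{Ra} N.~Randrianantoanina, \emph{Conditioned square functions for noncommutative martingales}, Ann. Probab. \textbf{35} (2007), 1039--1070.

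\bibitem{RS} R.~Rochberg, S.~Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}, J. Funct. Anal. \textbf{86} (1989), 237--306.

\bibitem{Semmes} S.~Semmes, \emph{Trace ideal criteria for Hankel operators, and applications to Besov spaces}, Integral Equations Operator Theory \textbf{7} (1984), 241--281.

\bibitem{Triebel} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{WZ} Z.~Wei, H.~Zhang, \emph{On the boundedness and Schatten class property of noncommutative martingale paraproducts and operator-valued commutators}, arXiv:2407.14988.

\end{thebibliography}

\end{document}
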